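\documentclass[12pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\ric}{\mathbf{ric}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sB}{\mathsf{B}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Generalized derivations and the existence of an action principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
General relativity based on generalized derivations is known to follow from a Kaluza--Klein action varied within a restricted class of metrics. Its solutions need not satisfy the Kaluza--Klein vacuum equations. We prove that, in space--time dimension $N\geq3$, no other action can remove this discrepancy. More generally, we consider vacuum gravity reduced on an arbitrary Lie group, the metric scaling by an arbitrary character $\theta$. We show that the reduced equations admit an action if and only if $\frac{n-2}{2}\theta=\tr\mathrm{ad}$, where $n$ is the total dimension. The negative part covers local Lagrangians of every order, covariant or not, with differential multipliers, auxiliary fields or dual potentials, even if they are defined only on a small open set of jets. The bound $N\geq3$ cannot be lowered. We also show that the generalized vacuum Einstein equations are equivalent, for all metrics, to Ricci-flatness in $N+2$ dimensions.
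\end{abstract}

\section{Introduction}

This paper is concerned with the theory of gravity that Heller, Miller, Pysiak and Sasin \cite{HMPS} built from Bre\v{s}ar's generalized derivations \cite{Bresar}. On an $N$-dimensional space--time these derivations are spanned by vector fields and the identity map, so a metric is an $(N+1)\times(N+1)$ matrix $g_{AB}(x)$. The main result of \cite{HMPS} is that the generalized vacuum Einstein equations arise from the Kaluza--Klein action varied among the metrics
\begin{equation}\label{cyl}
\widehat g_{AB}=e^{z}g_{AB}(x),\qquad z=x^N .
\end{equation}
As is pointed out there, these equations do not make $\widehat g$ Ricci-flat. The correspondence thus stops short of the field equations, and one may ask whether a different action would complete it.

The same difficulty has a long history elsewhere. Hawking \cite{Hawking} found that the reduced Einstein--Hilbert action gives wrong equations for Bianchi models of class B, and Scherk and Schwarz \cite{SS} required their internal groups to be unimodular. Fels and Torre \cite{FT} describe when reduction by isometries commutes with variation. The reduction of field equations by means of \eqref{cyl} appeared in supergravity \cite{HLW,LLP} and is now called a trombone gauging. Both non-unimodular reductions \cite{Bianchi} and trombone gaugings \cite{LS,Varela} are regularly described as having no action. In the works known to us, this is inferred from the non-invariance of the original Lagrangian, or is checked for the equations in their usual form. Neither argument excludes a different Lagrangian for an equivalent system. To exclude one is the multiplier version of the inverse problem of the calculus of variations. For partial differential equations it has been solved in special classes \cite{AD,Henneaux,Biesecker}; see Khavkine \cite{Khavkine} for a general discussion. Our aim is to solve it for all these reductions of vacuum gravity to $N\geq3$ dimensions.

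We first attach to a linear system its module of gauge-invariant observables (section \ref{sec2}). We construct an invariant of such modules which, for a Lagrangian theory, is unchanged by passing to the adjoint system (section \ref{sec3}). We compute it for the generalized geometry with an arbitrary internal group (section \ref{sec4}). After the exceptional example $N=2$ (section \ref{sec5}), we prove the main theorem (section \ref{sec6}): \emph{either the Einstein--Hilbert action already yields the Kaluza--Klein vacuum equations, or no local action does}. The geometry of \cite{HMPS} falls under the second alternative. We then show (section \ref{sec7}) that its field equations nevertheless are exact Kaluza--Klein vacuum equations, with two extra dimensions in place of one.

Our algebraic tools have classical sources. The relation between torsion and the adjoint system goes back to Auslander and Bridger \cite{AB} and is used in control theory \cite{PQ}. The invariant combines the divisor class of a module \cite[Ch.~VII, \S4]{Bourbaki} with the idea that lower-order terms transport polarizations along light rays \cite{Dencker}. The filtrations are modelled on those of Kashiwara and Oshima \cite{KO}, and we compare them by the standard argument for characteristic cycles. To our knowledge, the resulting obstruction to an action principle is new.

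\section{Observables of a linear system}\label{sec2}

Fix a point of an $N$-dimensional manifold, and coordinates centred at it. Let $k$ be the field of fractions of $\mathbb R[[x^0,\ldots,x^{N-1}]]$, and let $D$ be the ring of differential operators with coefficients in $k$. By Taylor expansion, every linear differential operator with smooth coefficients defines a matrix over $D$. This respects products and formal adjoints $Y\mapsto Y^*$.

The ring $D$ is filtered by order, with $\gr D=k[p_0,\ldots,p_{N-1}]$, and is a left and right Noetherian domain. Modules will be finitely generated left modules; right modules are turned into left ones by $*$. A filtration of a module $X$ is \emph{good} if it is exhaustive, bounded below, and $\gr X$ is finitely generated. The dimension of the support of $\gr X$ is denoted by $\dim X$. We use three standard facts (\cite[Ch.~2]{Bjork}, \cite[\S3.4]{MR}).
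\begin{enumerate}[(i)]
\item Good filtrations induce good filtrations on submodules and quotients. Any two good filtrations are contained in shifts of each other, and give the same $\dim X$. Dimension does not increase on passing to subquotients, and $X$ is torsion exactly when $\dim X<N$.
\item $\dim\Ext^j_D(X,D)\leq N-j$.
\item A torsion-free module embeds in a free module of finite rank.
\end{enumerate}

For an $a\times b$ matrix $Y$ over $D$, acting on a column of $b$ unknowns, put
\[
\cM(Y)=D^b/D^aY,\qquad \cO(Y)=\text{the torsion submodule of }\cM(Y).
\]
An element of $\cM(Y)$ is a linear differential expression $u$ in the unknowns, taken modulo the equations. A gauge symmetry is an operator $Z$ with $YZ=0$. If $fu=vY$ with $0\neq f\in D$, then $fuZ=0$ and hence $uZ=0$. The converse follows by linear algebra over the skew field of fractions of $D$. Thus $\cO(Y)$ consists of the local gauge-invariant \emph{observables}.

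Two linear systems $P$ and $L$ are equivalent in the usual sense if there are differential substitutions $U,V$ that carry each into consequences of the other, and are mutually inverse up to the equations and gauge symmetries:
\begin{equation}\label{equiv}
\begin{aligned}
LU&=QP, & VU&=1+WP+Z, & PZ&=0,\\
PV&=Q'L, & UV&=1+W'L+Z', & LZ'&=0 .
\end{aligned}
\end{equation}
This includes differential multipliers, field redefinitions, and the addition of auxiliary or Stueckelberg fields. By the preceding paragraph, $u\mapsto uU$ and $u\mapsto uV$ are then inverse isomorphisms between $\cO(L)$ and $\cO(P)$. We shall assume only that $\cO(L)\cong\cO(P)$. This also allows the two systems to describe the same field strengths by different potentials.

We need the following duality. \emph{For every $Y$ there is a homomorphism}
\begin{equation}\label{dual}
\cO(Y^*)\longrightarrow\Ext^1_D(\cO(Y),D)
\end{equation}
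\emph{whose kernel has dimension at most $N-2$ and whose cokernel has dimension at most $N-3$.}

To see this, choose a matrix $Y'$ whose rows generate all relations among the rows of $Y$. Then $\Ext^1_D(\cM(Y),D)=\ker Y'/YD^b$, where the matrices now act on columns. This module is torsion by (ii), while $D^a/\ker Y'$ is torsion-free. It is therefore the torsion submodule of $D^a/YD^b$, which $*$ identifies with $\cO(Y^*)$. By (iii), $\cM(Y)/\cO(Y)$ embeds in a free module, with some quotient $X$. Hence $\Ext^j_D(\cM(Y)/\cO(Y),D)\cong\Ext^{j+1}_D(X,D)$ for $j\geq1$. The long exact sequence of $\cO(Y)\subset\cM(Y)$ now reads
\[
\Ext^2_D(X,D)\to\cO(Y^*)\to\Ext^1_D(\cO(Y),D)\to\Ext^3_D(X,D),
\]
and (ii) gives both bounds.

\section{An invariant of wave-type modules}\label{sec3}

In this section $N\geq3$. Let $h^{\mu\nu}$ be a nondegenerate symmetric matrix over $k$, and set
\[
\Box=h^{\mu\nu}\partial_\mu\partial_\nu\in D,\qquad q=h^{\mu\nu}p_\mu p_\nu,\qquad \cC=k[p]/(q).
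\]
The cone $q=0$ is an irreducible hypersurface. It is singular only at its vertex, which has codimension $N-1\geq2$ in it. Hence $\cC$ is a normal domain. Since $\cC$ is graded, its units are the nonzero elements of $k$. The derivation
\[
H=\frac{\partial q}{\partial p_\mu}\frac{\partial}{\partial x^\mu}-\frac{\partial q}{\partial x^\mu}\frac{\partial}{\partial p_\mu}
\]
annihilates $q$, so it acts on $\cC$ and on its field of fractions $\mathcal K$. Our invariant takes values in the abelian group
\[
(\mathrm{Div}\,\cC\oplus\mathcal K)\big/\{(\mathrm{div}f,\;Hf/f):f\in\mathcal K^\times\},
\]
where $\mathrm{Div}\,\cC$ is freely generated by the primes of height one. Square brackets will denote classes in this group. By normality, $\mathrm{div}f=0$ only if $f$ is a unit of $\cC$. Consequently, for $\alpha_\mu\in k$,
\begin{equation}\label{closed}
[\,0,\;h^{\mu\nu}\alpha_\mu p_\nu\,]=0
\quad\Longrightarrow\quad
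\alpha=2\,df/f\ \text{ with } f\in k^\times
\quad\Longrightarrow\quad d\alpha=0 .
\end{equation}

Consider a finitely generated $\cC$-module $E$ with an additive map $T:E\to E$ satisfying $T(fu)=(Hf)u+fTu$. The map $T$ extends to $\mathcal K\otimes E$. Choose $u_1,\ldots,u_\ell\in E$ forming a basis of this vector space, write $Tu_a=\sum_b t_{ab}u_b$, and define
\[
c(E,T)=\Big[\sum_{\mathrm{ht}\,\mathfrak p=1}\mathrm{length}\big(E/\textstyle\sum_a\cC u_a\big)_{\mathfrak p}\cdot\mathfrak p\,,\ \ \tr t\Big].
\]
The class does not depend on the $u_a$. Indeed, the spans of any two choices contain a third one, so it suffices to treat $u'=Ju$ with $J$ a matrix over $\cC$. Each $\cC_{\mathfrak p}$ is a discrete valuation ring, so the first entry increases by $\mathrm{div}\det J$. The matrix $t$ becomes $(HJ)J^{-1}+JtJ^{-1}$, so the second entry increases by $H(\det J)/\det J$.

The class is also additive in short exact sequences compatible with $T$. To check this, take a basis in the submodule together with a lift of a basis in the quotient. The lengths then add, and $t$ is block triangular.

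Call a good filtration $F$ of a $D$-module $X$ \emph{admissible} if $\Box F_j\subset F_{j+1}$ for all $j$. Say that $X$ is of \emph{wave type} if it has such a filtration. Then $q$ annihilates $\gr^FX$, and $\Box$ induces maps $T:F_j/F_{j-1}\to F_{j+1}/F_j$. If $a\in D$ has order $i$ and symbol $f$, then the symbol of order $i+1$ of $[\Box,a]$ is $Hf$. So $T$ obeys the rule above, and we may put
\[
c(X)=c(\gr^FX,T).
\]

We claim that \emph{$c(X)$ does not depend on the admissible filtration}. Suppose first that two such filtrations satisfy $F_j\subset F'_j\subset F_{j+1}$. With $E_1=\bigoplus F'_j/F_j$ and $E_2=\bigoplus F_j/F'_{j-1}$ we have exact sequences of ungraded $\cC$-modules
\[
0\to E_1\to\gr^FX\to E_2\to0,\qquad 0\to E_2\to\gr^{F'}X\to E_1\to0 .
\]
They are compatible with the maps induced by $\Box$, so additivity gives the claim. For arbitrary admissible $F,F'$, the filtrations $F^{(l)}_j=F_j+F'_{j+l}$ are admissible, and consecutive ones are related as above. By (i), $F^{(l)}$ equals $F$ for $l\ll0$ and a shift of $F'$ for $l\gg0$. This proves the claim.

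Submodules and quotients of a wave-type module $X$ are of wave type, and $c(X)=c(X')+c(X/X')$ for $X'\subset X$. If $\dim X\leq N-3$, then $\gr X$ vanishes at all primes of height at most one, so $c(X)=0$.

The basic example is a square system $Y=\Box\cdot1+b^\mu\partial_\mu+b'$ of size $\ell$, with matrices $b^\mu,b'$ over $k$. The order filtration of $\cM(Y)$ is admissible, $\gr\cM(Y)=\cC^\ell$, and $t=-b^\mu p_\mu$ on the standard generators. Hence
\begin{equation}\label{wave}
c(\cM(Y))=[\,0,\;-(\tr b^\mu)\,p_\mu\,].
\end{equation}

Call a module \emph{pure} if all its nonzero submodules have dimension $N-1$. The obstruction can now be stated. \emph{Let $\cO(P)$ and $\cO(P^*)$ be pure and of wave type. If $\cO(P)\cong\cO(L)$ for some $L=L^*$, then}
\begin{equation}\label{obstruction}
c(\cO(P))=c(\cO(P^*)).
\end{equation}

For the proof, put $X=\Ext^1_D(\cO(P),D)$. Applying \eqref{dual} to $P$ gives a map $\cO(P^*)\to X$. Applying it to $L$ gives a map $\cO(P)\cong\cO(L^*)\to X$. By purity both maps are injective. Their images $X_1,X_2$ satisfy $\dim X/X_i\leq N-3$. The module $X_1/(X_1\cap X_2)$ embeds in $X/X_2$, so its invariant vanishes, and likewise with the indices exchanged. Therefore $c(X_1)=c(X_1\cap X_2)=c(X_2)$.

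Note that nothing has been assumed about the size, order or symbol of $L$.

\section{Generalized geometry with an internal group}\label{sec4}

Let $M$ be an open subset of $\mathbb R^N$. Let $G$ be a connected, simply connected Lie group of positive dimension, with Lie algebra $\mathfrak g$, and put $n=N+\dim G$. On $M\times G$ we use the frame $e_A=(\partial_\mu,e_i)$, where the $e_i$ are left-invariant with dual forms $\sigma^i$.

By a \emph{weight} we mean an element $s\in\mathfrak g^*$ vanishing on $[\mathfrak g,\mathfrak g]$. It determines a homomorphism $\rho_s:G\to\mathbb R_+$ with $e_i\rho_s=s_i\rho_s$. A tensor has weight $s$ if its frame components are $\rho_s$ times functions on $M$. We fix a weight $\theta$ and study the metrics
\begin{equation}\label{ansatz}
\widehat g_{AB}=\rho_\theta\,g_{AB}(x)
\end{equation}
of any signature. On the coefficients $g_{AB}$, the field $e_i$ acts as the generalized derivation $\theta_i\,\mathrm{id}$.

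Left translations preserve the frame and multiply $\widehat g$ by constants. The connection coefficients and the Ricci components $\ric_{AB}$ of $\widehat g$ are thus functions on $M$, and so is $r=g^{AB}\ric_{AB}$. For $G=\mathbb R$ and $\theta=1$ they are the generalized objects of \cite{HMPS}, as shown in section 7 of that paper. For $\theta=0$ we have the Scherk--Schwarz ansatz. The Kaluza--Klein vacuum equations are
\begin{equation}\label{flat}
\ric_{AB}=0 .
\end{equation}

We call $g$ \emph{regular} if the block $g_{ij}$ is invertible. This is an open and dense condition. A regular metric can be written uniquely as
\begin{equation}\label{KK}
g=h_{\mu\nu}dx^\mu dx^\nu+g_{ij}(\sigma^i+A^i)(\sigma^j+A^j)
\end{equation}
with one-forms $A^i$ on $M$. Its inverse has $g^{\mu\nu}=h^{\mu\nu}$ and $g^{i\mu}=-h^{\mu\nu}A^i_\nu$.

Two more weights will be needed,
\begin{equation}\label{chi}
\tau_i=\tr\mathrm{ad}_{e_i},\qquad \chi=\frac{n-2}{2}\,\theta-\tau .
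\end{equation}
With respect to the volume form of the frame, $e_i$ has divergence $-\tau_i$. A vector field $\rho_sJ^A(x)e_A$ therefore has divergence
\begin{equation}\label{div}
\rho_s\big(\partial_\mu J^\mu+(s_i-\tau_i)J^i\big).
\end{equation}

For the rest of this section let $N\geq3$, and let $g$ be a regular solution of \eqref{flat} near the chosen point. Let $\sP_\theta$ be $-2$ times the linearization of $\ric$ at $g$. We shall prove that \emph{$\cO(\sP_\theta)$ and $\cO(\sP_\theta^*)$ are pure and of wave type, and}
\begin{equation}\label{defect}
c(\cO(\sP_\theta))-c(\cO(\sP_\theta^*))=\big[\,0,\;n(n-3)\,h^{\mu\nu}\chi_iA^i_\mu\,p_\nu\,\big].
\end{equation}

We begin with the usual operators on one-forms $\xi$ and symmetric tensors $\gamma$ on $(M\times G,\widehat g)$:
\begin{align*}
(\sK\xi)_{AB}&=\widehat\nabla_A\xi_B+\widehat\nabla_B\xi_A, &
(\sB\gamma)_B&=\widehat\nabla^A\gamma_{AB}-\tfrac12\widehat\nabla_B\tr\gamma,\\
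(\Delta\xi)_A&=\widehat\nabla^C\widehat\nabla_C\xi_A, &
(\Lambda\gamma)_{AB}&=\widehat\nabla^C\widehat\nabla_C\gamma_{AB}+2\widehat R_{ACBD}\gamma^{CD}.
\end{align*}
Since $\widehat g$ is Ricci-flat, $-2$ times the linearized Ricci operator is $\sP=\Lambda-\sK\sB$, and one has $\sB\sK=\Delta$, $\sP\sK=0$ and $\sB\sP=0$.

The operator $\sK$ preserves weights, while the other four lower them by $\theta$. Restricting an operator to tensors of weight $s$ and dropping the factors $\rho$ gives an operator on $M$, which we mark with the subscript $s$. This agrees with the notation $\sP_\theta$. The identities above give
\begin{equation}\label{ids}
\begin{gathered}
\sP_s=\Lambda_s-\sK_{s-\theta}\sB_s,\qquad \sB_s\sK_s=\Delta_s,\qquad \sP_s\sK_s=0,\\
\Lambda_s\sK_s=\sK_{s-\theta}\Delta_s,\qquad \Delta_{s-\theta}\sB_s=\sB_{s-\theta}\Lambda_s .
\end{gathered}
\end{equation}

Put $m=n(n+1)/2$, and extend $p$ by $p_i=0$. The principal symbol $\sK(p)$ sends $\xi$ to $p\otimes\xi+\xi\otimes p$. The symbol $\sB(p)$ is the trace reversal, which is invertible because $n\neq2$, followed by contraction with $p$. Both have rank $n$ at every $p\neq0$ over the algebraic closure of $k$.

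By \eqref{ids}, right multiplication by $\sB_s$ and by $\sK_s$ defines maps
\[
\cM(\Delta_{s-\theta})\xrightarrow{\ \beta\ }\cM(\Lambda_s),\qquad
\coker\beta\xrightarrow{\ \kappa\ }\cM(\Delta_s).
\]
The first step is to show that
\begin{equation}\label{homology}
\cO(\sP_s)\cong\ker\kappa .
\end{equation}
Let $\cO'=\{u\in D^m:u\sK_s=0\}/D^m\sP_s$, and consider the natural map $\cO'\to\ker\kappa$. If $u\sK_s=v\Delta_s$, then $(u-v\sB_s)\sK_s=0$, so the map is onto. An element of its kernel is represented by $u=w\sP_s+v\sB_s$ with $0=u\sK_s=v\Delta_s$. This forces $v=0$, because $\Delta_s$ has symbol $q\cdot1$. Thus $\cO'\cong\ker\kappa$. In particular $\cO'$ is torsion, being a subquotient of $\cM(\Lambda_s)$. Since $\cM(\sP_s)/\cO'$ embeds in $D^n$, we get $\cO'=\cO(\sP_s)$. This proves \eqref{homology} and shows that $\cO(\sP_s)$ is of wave type.

The second step is purity. The graded map of $\beta$ is $\cC^n\to\cC^m$, $v\mapsto v\sB(p)$, and it is injective. Hence $\beta$ is injective, and
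\[
\gr\coker\beta=\cC^m/\cC^n\sB(p).
\]
This $\cC$-module is torsion-free. Indeed, let $fu=v\sB(p)$ with $0\neq f\in\cC$. At each prime $\mathfrak p$ of height one, some maximal minor of $\sB(p)$ is invertible, so $v/f\in\cC_{\mathfrak p}^n$. By normality $v/f\in\cC^n$, and so $u\in\cC^n\sB(p)$. It follows that every nonzero submodule of $\coker\beta$ has dimension $N-1$. Thus $\cO(\sP_s)$ is pure.

The third step is to compute the invariant. The module $\gr\coker\kappa$ is a quotient of $\cC^n/\cC^m\sK(p)$, which is supported at the vertex. Hence $c(\coker\kappa)=0$, and additivity gives
\[
c(\cO(\sP_s))=c(\cM(\Lambda_s))-c(\cM(\Delta_{s-\theta}))-c(\cM(\Delta_s)).
\]
In frame components, both $\rho_\theta\Lambda$ and $\rho_\theta\Delta$ have the form $g^{AB}e_Ae_B+b^Ae_A+b'$, with matrices $b^A,b'$ depending only on $x$. On weight $s$ each $e_i$ is replaced by $s_i$. The coefficient of $\partial_\mu$ is then $b^\mu+2s_ig^{i\mu}\cdot1$. By \eqref{wave},
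\begin{equation}\label{cs}
c(\cO(\sP_s))=c_0+\big[\,0,\;-2(m-2n)\,s_ig^{i\mu}p_\mu\,\big],
\end{equation}
where $c_0$ is independent of $s$. The number $m-2n=n(n-3)/2$ counts the polarizations of a graviton.

The last step is to identify the adjoint. Let $I$ be the trace reversal. The operator $I\sP$ is formally self-adjoint on $M\times G$, that is,
\[
\langle\gamma',I\sP\gamma\rangle-\langle I\sP\gamma',\gamma\rangle=\widehat\nabla_AJ^A .
\]
Here $J$ is a sum of contractions of $\gamma'\otimes\widehat\nabla\gamma$ and $\gamma\otimes\widehat\nabla\gamma'$ with three inverse metrics. If $\gamma$ has weight $\theta$ and $\gamma'$ has weight $\theta-\chi$, then $\sqrt{|\widehat g|}\,J$ has weight
\[
\theta+(\theta-\chi)-3\theta+\tfrac n2\theta=\tau .
\]
By \eqref{div}, the identity then reduces to Green's formula on $M$. It says that $(W\sP_\theta)^*=W\sP_{\theta-\chi}$, where $W(x)$ is the invertible symmetric matrix of the form $\sqrt{|g|}\,\langle\cdot,I\cdot\rangle_g$. Therefore $\cO(\sP_\theta^*)\cong\cO(\sP_{\theta-\chi})$. This module is pure and of wave type by the first two steps, and \eqref{cs} yields \eqref{defect}.

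\section{Example: two-dimensional space--time}\label{sec5}

Before drawing conclusions, let us see that the failure of the Einstein--Hilbert action does not by itself rule out other actions. Take the geometry \eqref{cyl} with $N=2$, for which $\chi=\frac12$. We shall exhibit \emph{an action for \eqref{flat} on the open dense set of jets where} $\det(\Gamma^A_{\ BN})\neq0$.

Write an orthonormal coframe of $\widehat g$ as $e^{z/2}(\vartheta+v\,dz)$, and a metric connection as $\omega+\lambda\,dz$. Here $\vartheta,\omega$ are one-forms and $v,\lambda$ are functions on $M$. The fields $\vartheta,v$ take values in $\mathbb R^3$, and $\omega,\lambda$ in its orthogonal Lie algebra. In three dimensions Ricci-flatness means flatness. So \eqref{flat} amounts to the vanishing of curvature and torsion:
\begin{equation}\label{2d}
d\omega+\omega\wedge\omega=0,\qquad d_\omega\lambda=0,\qquad
(\tfrac12+\lambda)\vartheta=d_\omega v,\qquad d_\omega\vartheta=0 .
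\end{equation}
The third equation shows that $\frac12+\lambda$ is the matrix of $\widehat\nabla\partial_z$, whose coordinate components are $\Gamma^A_{\ BN}$. Assume that this matrix is invertible. Applying $d_\omega$ to the third equation and using the first two, we then obtain the fourth.

Now introduce an auxiliary covector-valued one-form $\pi$, and consider
\[
S=\int_M\tr\big(\lambda\,(d\omega+\omega\wedge\omega)\big)+\pi\wedge\big((\tfrac12+\lambda)\vartheta-d_\omega v\big).
\]
Varying $\vartheta$ gives $\pi=0$, after which the equation for $v$ is empty. Varying $\lambda$, $\omega$ and $\pi$ gives the first three equations of \eqref{2d}. Thus $S$ is the required action. Its first term is the familiar gauge-theoretic action of Jackiw--Teitelboim gravity \cite{IT}.

\section{Action principle and Ricci-flatness}\label{sec6}

Let $\cU$ be an open set of $l$-jets of regular metrics that contains the jet of some solution of \eqref{flat}. We say that \eqref{flat} \emph{admits an action on $\cU$} if there is a smooth Lagrangian of finite order, in finitely many fields on $M$, with the following property. Whenever $g$ is a local solution whose $l$-jet at $x$ lies in $\cU$, the Euler--Lagrange equations have a solution near $x$ at which their linearization $L$ satisfies $\cO(L)\cong\cO(\sP_\theta)$ at $x$.

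This requirement is deliberately weak. It holds for every Lagrangian theory equivalent to \eqref{flat} through substitutions that linearize to \eqref{equiv}. The Lagrangian may depend explicitly on $x$, and it need not have any symmetry.

Our main theorem is the following. \emph{For $N\geq3$, and for every $G$ and $\theta$, these conditions are equivalent:}
\begin{enumerate}[(a)]
\item \emph{$\chi=0$, that is, $\frac{n-2}{2}\theta=\tr\mathrm{ad}$;}
\item \emph{the variational derivative of $\int r\sqrt{|g|}\,d^Nx$ with respect to $g^{AB}$ equals $\sqrt{|g|}\,(\ric_{AB}-\frac12rg_{AB})$;}
\item \emph{the equations $\ric_{AB}=0$ admit an action on some $\cU$.}
\end{enumerate}
The implication from (a) to (b) is the usual argument for unimodular groups \cite{SS,FT}, with the weight included. The new content is that (c) implies (a).

The proof needs a sufficient supply of solutions. Let $\cR_1$ be the manifold of all $1$-jets of regular metrics. For $l\geq2$, let $\cR_l$ be the set of regular $l$-jets on which the $(l-2)$-jet of $\ric$ vanishes. We claim that \emph{each projection $\cR_{l+1}\to\cR_l$ is an affine bundle, and each point of $\cR_l$ is the jet of a local analytic solution.}

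Represent a point of $\cR_{j+1}$, $j\geq0$, by a polynomial metric centred at $x=0$. Then $\ric=f+O(|x|^{j+1})$, with $f$ homogeneous of degree $j$. Let a superscript $0$ denote the principal part of an operator with coefficients frozen at $x=0$. Thus $\sP^0=\Box^0-\sK^0\sB^0$ and $\sB^0\sP^0=0$. The lowest-order part of the contracted Bianchi identity is $\sB^0f=0$. Adding to $g$ a homogeneous polynomial $\gamma$ of degree $j+2$ changes $f$ by $-\frac12\sP^0\gamma$. So we must show that, on homogeneous polynomials, the image of $\sP^0$ is the kernel of $\sB^0$, and that its dimension does not depend on $g(0)$.

We use the pairing $(a,u)\mapsto(a(\partial)u)(0)$ between polynomials in $p$ and polynomials in $x$. Under it, homogeneous solutions of $\Box^0u=0$ are dual to the graded pieces of the domain $\mathbb R[p]/(q|_{x=0})$. The transpose of $\sB^0$ is $v\mapsto v\sB(p)$. It is injective over this domain, and also over $\mathbb R[p]$. Hence $\sB^0$ is surjective both on $\Box^0$-harmonic polynomials and on all polynomials. In particular, its kernel has constant dimension in each degree. By the same duality, $\Box^0$ is surjective.

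Given $f$ with $\sB^0f=0$, choose $\gamma_1$ with $\Box^0\gamma_1=f$. Then $\sB^0\gamma_1$ is harmonic, so it equals $\sB^0\gamma_2$ for some harmonic $\gamma_2$. Now $\sP^0(\gamma_1-\gamma_2)=f$, which proves the statement about projections. The analytic system $\cR_2$ is therefore formally integrable. By Goldschmidt's existence theorem \cite{Goldschmidt}, every point of every prolongation of a formally integrable analytic system is the jet of a local analytic solution. This proves the claim.

We turn to the theorem. For a variation of \eqref{ansatz}, the Palatini identity reads
\[
\delta\big(\widehat r\sqrt{|\widehat g|}\big)=\sqrt{|\widehat g|}\,\big(\ric_{AB}-\tfrac12rg_{AB}\big)\delta\widehat g^{AB}+\sqrt{|\widehat g|}\,\widehat\nabla_AJ^A,
\]
where $\sqrt{|\widehat g|}\,J$ has weight $\frac{n-2}{2}\theta$. If $\chi=0$, then by \eqref{div} the last term reduces to a divergence on $M$. Hence (a) implies (b).

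Under (b), the linearized Euler--Lagrange operator at a solution is $\sP_\theta$ up to invertible matrix factors. Solutions exist by the claim, so (c) holds.

Finally, assume (c), and suppose that $\chi\neq0$. We may take $l\geq2$. For a regular metric \eqref{KK}, define the two-form
\[
\Omega=d(\chi_iA^i).
\]
The fields $h_{\mu\nu}$, $g_{ij}$ and $A^i_\mu$ are independent, so $\Omega\neq0$ on a dense subset of $\cR_1$. By the claim, the nonempty open subset $\cU\cap\cR_l$ of $\cR_l$ has an open image in $\cR_1$. It therefore contains the jet, at some point $x$, of a solution $g$ with $\Omega(x)\neq0$.

By (c), $\cO(\sP_\theta)\cong\cO(L)$ at $x$. Being the linearization of an Euler--Lagrange expression, $L$ is formally self-adjoint. By \eqref{obstruction}, the class \eqref{defect} vanishes. Since $n\geq4$, it follows from \eqref{closed} that the Taylor series of $\Omega$ at $x$ is zero. This contradiction completes the proof.

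Two special cases deserve mention. For $\theta=0$, a group reduction of vacuum gravity to $N\geq3$ dimensions admits an action exactly when the group is unimodular. For the geometry of \cite{HMPS} one has $\chi=\frac{N-1}{2}\neq0$. Hence \emph{for $N\geq3$, no local action yields Ricci-flatness of the metrics \eqref{cyl}, on any open set of regular jets}. Section \ref{sec5} shows that this statement fails for $N=2$.

The theorem concerns pure gravity, and local actions that reproduce its observables. It does not address nonlocal actions or truncations to fewer fields. Nor does it forbid the functional $\int\lambda^{AB}\ric_{AB}\,d^Nx$, whose multipliers are additional propagating fields.

\section{A second invisible dimension}\label{sec7}

We return to the setting of \cite{HMPS}, with $N\geq2$ and capital indices running from $0$ to $N$. Put $a=\frac{N-1}{2}$. The generalized Einstein tensor, obtained in equations (17) and (18) of that paper by varying $\int r\sqrt{|g|}\,d^Nx$, is
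\begin{equation}\label{genEin}
\mathcal E_{AB}=\ric_{AB}-\tfrac12rg_{AB}
-a\Big(\Gamma^N_{\ AB}+a\,\delta^N_A\delta^N_B+\frac{g_{AB}}{\sqrt{|g|}}\,\partial_\mu\big(\sqrt{|g|}\,g^{N\mu}\big)\Big).
\end{equation}
Since $\mathcal E$ comes from an action, the theorem suggests looking for an internal group with $\chi=0$. Add a coordinate $y$, and take $e_1=\partial_z$, $e_2=e^{Nz/2}\partial_y$ and $\rho_\theta=e^z$. Then $[e_1,e_2]=\frac N2e_2$ and $n=N+2$, so indeed $\chi=0$.

We shall verify directly that, \emph{for every metric $g_{AB}(x)$, the tensor $\mathcal E_{AB}$ is the $AB$ block of the ordinary Einstein tensor $\check E$ of}
\begin{equation}\label{lift}
\check g=e^zg_{AB}\,dx^Adx^B+e^{-(N-1)z}dy^2,
\end{equation}
\emph{and $\mathcal E_{AB}=0$ if and only if $\check g$ is Ricci-flat.}

The metric \eqref{lift} is the warped product $\widehat g+\psi^2dy^2$ with $\psi=e^{-az}$. The standard formulae for such products (see e.g.\ \cite{OW}) give
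\begin{gather*}
\check E_{AB}=\ric_{AB}-\tfrac12rg_{AB}-\psi^{-1}\big(\widehat\nabla_A\widehat\nabla_B\psi-\widehat g_{AB}\widehat\nabla^C\widehat\nabla_C\psi\big),\\
\check E_{Ay}=0,\qquad \check E_{yy}=-\tfrac12\psi^2e^{-z}r .
\end{gather*}
The Christoffel symbols of $\widehat g$ are $\Gamma^C_{\ AB}$, so
\[
\psi^{-1}\widehat\nabla_A\widehat\nabla_B\psi=a^2\delta^N_A\delta^N_B+a\,\Gamma^N_{\ AB}.
\]
Moreover $\psi\sqrt{|\widehat g|}\,\widehat g^{AN}=\sqrt{|g|}\,g^{AN}$ does not depend on $z$, and hence
\[
\psi^{-1}\widehat g_{AB}\widehat\nabla^C\widehat\nabla_C\psi=-a\,\frac{g_{AB}}{\sqrt{|g|}}\,\partial_\mu\big(\sqrt{|g|}\,g^{N\mu}\big).
\]
Comparison with \eqref{genEin} gives $\check E_{AB}=\mathcal E_{AB}$. If this block vanishes, the $z$ component of the contracted Bianchi identity for $\check g$ becomes $\psi^{-3}(\partial_z\psi)\check E_{yy}=0$. Since $a\neq0$, the remaining component $\check E_{yy}$ vanishes too. This proves the statement.

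It follows that every generalized vacuum has $r=0$ and
\[
\ric_{AB}=a\,\Gamma^N_{\ AB}+a^2\delta^N_A\delta^N_B .
\]
In \cite{HMPS} the departure from Ricci-flatness was interpreted as matter induced in $N+1$ dimensions. We now see that it is exactly the contribution of the warping of one further dimension. By section \ref{sec6}, for $N\geq3$ it cannot be removed by any change of the local action.

\end{document}
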